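\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{sublemma}[lemma]{Sublemma}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\mso}{\textsc{mso}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\code}[1]{\mathtt{#1}}

\begin{document}

\title{A short proof of the equivalence theorem\\ for polyregular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about Boja\'nczyk's theorem that the following models compute the
same string-to-string functions, and that so do their first-order fragments:
\begin{enumerate}
\item pebble transducers;
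\item compositions of sequential functions, squaring and iterated reverse;
\item a $\lambda$-calculus for lists, without recursion;
\item programs with {\tt for} loops over input positions.
\end{enumerate}
We give a short proof, which treats both variants at once. Runs of pebble
transducers are untangled by cutting them at their left and right records.
Terms of the $\lambda$-calculus are handled by an induction on their syntax,
with no rewriting. The only result used without proof is the classical
translation of formulas into automata.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper is about the theorem on which the theory of polyregular functions
rests. Boja\'nczyk~\cite{Boj18} showed that pebble transducers~\cite{GH96,MSV03}
are equivalent to three other models: compositions of atomic functions,
polynomial list functions, and for-transducers. He also showed that the four
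first-order fragments coincide. A proof has to get past three obstacles.
\begin{enumerate}
\item {\bf A head can turn around.} The head of a pebble transducer can change
direction any number of times, which a {\tt for} loop cannot do.
In~\cite[Section 6]{Boj18} this is overcome one pebble at a time, by applying
the Factorisation Forest Theorem to the semigroup of crossing types. For two-way
transducers, Boja\'nczyk and Stefa\'nski~\cite{BS20}, see also~\cite{Ste24,Boj},
avoid factorisation forests. They use induction on the number of visits to a
position, and split a run into loops and sweeps, which are untangled by separate
constructions.

\item {\bf Programs have higher-order types.} In~\cite[Section 8]{Boj18} a term
is written as a string, and normalised in a bounded number of rounds of parallel
$\beta$-reduction. Each round is done by a for-transducer, and for-transducers
are shown to be closed under composition. Rewriting is also used in~\cite{LS25},
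for a language that has nested lists but no higher-order types.

\item {\bf Programs cannot iterate.} To run an automaton in a language without
{\tt fold}, \cite[Section 7]{Boj18} appeals to the Krohn-Rhodes Theorem, or
alternatively to the main result of~\cite{BDK18}.
\end{enumerate}
Most of the equivalences are revisited in the survey~\cite{Boj22}.

The contribution of this paper is a short proof of the whole theorem. It passes
twice through an auxiliary class, the \emph{lexicographic functions}. Such a
function runs a few nested loops over input positions, and uses formulas to
decide what to print for each tuple. These functions are so rigid that
translating them into the four models is nearly immediate. They also have
closure properties which reduce the first two obstacles to simple inductions.
The third obstacle takes one paragraph. We need no factorisation forests, no
crossing types, no normalisation of terms, and no imported decomposition
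theorem. Closure under composition, for pebble transducers and for-transducers,
becomes a corollary and is not needed in the proof.

\subsection{An example: cutting a walk at its records}

Suppose that a head visits the positions below. We underline the \emph{right
records}, i.e.~the visits that are strictly to the right of all earlier ones:
\[
\underline 3\ \ \underline 4\ \ 3\ \ 2\ \ 3\ \ 4\ \ \underline 5\ \ 4\ \ 3\ \ 2\ \ 1\ \ 2.
\]
A left-to-right loop meets these records in the correct order. Inside each gap
between them, we overline the \emph{left records} of that gap, which are met in
the correct order by an inner right-to-left loop:
\[
\underline 3\ \ \underline 4\ \ (\overline 3\ \ \overline 2\ \ 3\ \ 4)\ \
\underline 5\ \ (\overline 4\ \ \overline 3\ \ \overline 2\ \ \overline 1\ \ 2).
\]
The first visit to every position has now been marked. Therefore the maximal
number of visits to a position is smaller in each unmarked piece than in the
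whole walk, and we can recurse. The pieces may overlap in the input, but this is
harmless: they are never laid out side by side, only named by the two loop
variables. This is all the combinatorics that is needed for the first obstacle,
for any number of pebbles.

\paragraph*{Sources of the ideas.}
Induction on the number of visits comes from~\cite{BS20}, which is the closest
earlier work on the first obstacle. That argument proves a finer statement,
since it uses only functions of linear growth. We do not need this, and records
take the place of its loops and sweeps. Lexicographic functions are a special
case of the interpretations in~\cite{BKL19}, and our enumerations resemble the
enumerators used there, but no theorem from that paper is used.
Definition~\ref{def:family} is a Kripke logical relation~\cite{JT93}, with sums
treated in the spirit of~\cite{FS99}. The induction in Sublemma~\ref{sub:product}
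follows Wilke~\cite{Wil99}, and is familiar from proofs of the Krohn-Rhodes
Theorem. We claim no novelty for the routine translations. Keeping loop
variables in pebbles, evaluating quantifiers by loops, and the basic list
programs are all in~\cite{Boj18}, and producing tuples by repeated squaring is a
standard idea.

\paragraph*{Structure of the paper.}
Part I recalls the four models and defines the lexicographic functions. Part II
proves the theorem.

\part{Description of the models}

\section{The four models}\label{sec:models}

The definitions in this section are those of~\cite{Boj18}.

\paragraph*{Automata and logic.}
Formulas of first-order logic and \mso\ access a word through the order on
positions and their labels. Maps $Q\to Q$ on a finite set are composed from left
to right. A set $T$ of such maps is \emph{counter-free} if the sequence
$q,qs,qs^2,\ldots$ is eventually constant for every $q\in Q$ and every product
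$s$ of elements of $T$. A deterministic automaton is counter-free if its letters
induce a counter-free set of maps. This is preserved by products of automata.
Here is the one result that we use without proof.

\begin{fact}[\cite{Buc60,MP71}]\label{fact:automata}
For every \mso\ formula $\varphi(x_1,\ldots,x_m)$ there is a deterministic finite
automaton which reads a word whose positions carry sets of marks from
$\set{1,\ldots,m}$, and accepts if and only if every mark occurs exactly once and
the marked positions satisfy $\varphi$. If $\varphi$ is first-order, then the
automaton can be chosen counter-free.
\end{fact}

\paragraph*{Polyregular functions.}
A \emph{sequential function} is computed by a deterministic finite automaton that
prints a word on each transition, and at the end of the input prints a word
depending on the last state. \emph{Squaring} and \emph{iterated reverse}, which
are available for every alphabet and separator, act as follows:
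\[
123\ \mapsto\ \underline 123\,1\underline 23\,12\underline 3
\qquad\qquad
12|345|6\ \mapsto\ 21|543|6 .
\]
The \emph{polyregular functions} are the compositions of functions of these three
kinds. In the first-order fragment, the automata must be counter-free.

\paragraph*{Pebble transducers.}
A configuration of a $k$-pebble transducer, on a nonempty input, consists of a
state from a finite set $Q$ and a stack of between $1$ and $k$ input positions.
These are called pebbles, they are numbered from the bottom, and the topmost one
is the \emph{head}. The transition function sees the state, the label under the
head, and the relative order of the pebbles and the first and last positions. It
chooses a new state and an action: move the head by $-1$, $0$ or $1$, push a copy
of the head, or pop. There is no successor configuration if the action is
impossible or the state is final.\footnote{That the machine stops in the final
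state is made explicit in~\cite[Section 6.1]{Boj18}.} The initial configuration
has the initial state and one pebble, on the first position, and we require that
it leads to the final state. Every state has an output word, and these words are
concatenated along the run. The output for the empty input is given separately.

The \emph{mode} of a configuration is the pair (state, stack height). A relation
on configurations is \emph{definable} in a logic if, for each choice of modes,
it is defined by a formula whose free variables are the pebbles. The first-order
fragment consists of the transducers whose reachability relation, on all
configurations, is definable in first-order logic.

The following is immediate from the stack discipline.
\begin{itemize}
\item[$(*)$] As long as there are at least $h$ pebbles, the pebbles
$1,\ldots,h-1$ stay in place, and pebble $h$ moves only in steps that begin and
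end with exactly $h$ pebbles.
\end{itemize}

\paragraph*{For-transducers.}
These are programs built from {\tt output a}, sequencing, conditionals, loops
{\tt for x in y..z}, and declarations of and assignments to Boolean variables.
Each of {\tt y}, {\tt z} is {\tt first}, {\tt last} or the variable of an
enclosing loop. The loop goes from {\tt y} to {\tt z} inclusive, in whichever
direction is needed, and is skipped if the input is empty. Conditions are Boolean
combinations of Boolean variables, order tests and label tests. A Boolean
variable can be declared in any block, and is set to {\tt false} whenever its
declaration is executed. In the first-order fragment, the only assignment is
{\tt b := true}.

\paragraph*{Polynomial list functions.}
Types are built from finite sets using $\times$, $+$, $\to$ and the list
constructor $*$. A type $\tau$ denotes a set $\sem\tau$ in the usual way, with
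$\to$ denoting all total functions. Terms are built from variables and elements
of finite sets using application, $\lambda$-abstraction, pairs, coprojections,
lists $[M_1,\ldots,M_n]$ with $n\ge0$, and these atomic programs:
\begin{itemize}
\item the projections, $\code{case}$ for sums, and $\code{is}_t$, which tests if
an element of a finite set is equal to $t$;
\item $\code{map}$ and $\code{concat}$, as well as $\code{head}$ and
$\code{tail}$, which return an error $\bot$ on the empty list;
\item $\code{split}$, which lists all factorisations into a prefix and a suffix,
longest prefix first:\footnote{This is the order in the examples
of~\cite{Boj18} and in the Haskell code that fixes the semantics. The table of
atomic programs in that paper displays the opposite one.}
\[
[1,2]\ \mapsto\ [([1,2],[\,]),\ ([1],[2]),\ ([\,],[1,2])];
\]
\item for every finite group, the product of a list of group elements.
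\end{itemize}
We are interested in the functions denoted by closed terms of type
$\Sigma^*\to\Gamma^*$, with $\Sigma$ and $\Gamma$ finite. Subterms can have any
type. In the first-order fragment, group products are not allowed.

\section{Lexicographic functions}\label{sec:lex}

From now on the two variants of the theorem are treated together. The word
\emph{formula} means a first-order formula in the first-order case, and an \mso\
formula in the general case.

Fix an input alphabet $\Sigma$. We add endmarkers to an input $w\in\Sigma^*$, and
evaluate formulas in $\lend w\rend$. The two new positions are also denoted by
$\lend$ and $\rend$. Formulas about $w$ can still be used, by restricting their
quantifiers. A \emph{point} of arity $n\ge0$ is a tuple $(w,x_1,\ldots,x_n)$,
where the $x_i$ are positions in $\lend w\rend$. A \emph{domain} is the set of
points, of some fixed arity, that satisfy some formula. For example, $\Sigma^*$
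is a domain of arity $0$. A map between domains is \emph{definable} if it does
not change $w$ and its graph is defined by a formula. Definable maps can be
composed, and inverse images of domains under them are domains.

\begin{definition}[Enumeration]
An \emph{enumeration} over a domain $A$ is a domain $B$ whose points extend points
of $A$ by $m\ge0$ new coordinates, together with a direction (increasing or
decreasing) for each new coordinate. For $a\in A$, we write $B_a$ for the list of
points in $B$ that extend $a$. This list is ordered lexicographically, i.e.~as it
would be traversed by $m$ nested loops with the given directions.
\end{definition}

The order on $B_a$ is defined by a quantifier-free formula. A \emph{family} of
type $\tau$ over a domain $A$ is any function $F:A\to\sem\tau$. Operations on
families are understood pointwise.

\begin{definition}[Definable family]\label{def:family}
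By induction on $\tau$, we say when a family $F$ of type $\tau$ over $A$ is
\emph{definable}.
\begin{itemize}
\item \emph{Finite set.} The inverse image of every element is a domain.
\item $\tau_0\times\tau_1$. Both components of $F$ are definable.
\item $\tau_0+\tau_1$. For $i\in\set{0,1}$, the set $A_i$ on which $F$ takes
values in the $i$-th summand is a domain, and the restriction
$A_i\to\sem{\tau_i}$ is definable.
\item $\sigma^*$. There are an enumeration $B$ over $A$ and a definable family $G$
of type $\sigma$ over $B$, such that
\[
F(a)=[\,G(b) : b\in B_a\,]\qquad\text{for all }a\in A.
\]
In this case we say that $F$ is \emph{presented} by $(B,G)$.
\item $\sigma\to\rho$. For every definable map $g:B\to A$ and every definable
family $H$ of type $\sigma$ over $B$, the family $b\mapsto F(g(b))(H(b))$ is
definable.
\end{itemize}
A function $\Sigma^*\to\Gamma^*$ is called \emph{lexicographic}\footnote{These are
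not the lexicographic transductions of~\cite{FLR25}, which can have exponential
growth.} if it is a definable family of type $\Gamma^*$ over the domain
$\Sigma^*$.
\end{definition}

\begin{lemma}\label{lem:closure}
Definable families have the following closure properties.
\begin{enumerate}
\item {\bf Substitution.} If $F$ is definable over $A$, and $g:A'\to A$ is a
definable map, then $F\circ g$ is definable. In particular, $F$ can be restricted
to smaller domains.
\item {\bf Gluing.} If $A$ is a disjoint union of $n\ge0$ domains, and $F$ is
definable on each of them, then $F$ is definable on $A$.
\item {\bf Concatenation.} A concatenation of $n\ge0$ definable families of type
$\sigma^*$ over $A$ is definable. Also, $[G]$ is definable if $G$ is.
\item {\bf Flattening.} If $B$ is an enumeration over $A$, and $H$ is a definable
family of type $\sigma^*$ over $B$, then
$a\mapsto\code{concat}\,[\,H(b):b\in B_a\,]$ is definable.
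\end{enumerate}
\end{lemma}

\begin{proof}
For flattening, let $H$ be presented by $(C,G)$. Then $C$ is also an enumeration
over $A$, whose new coordinates are those of $B$ followed by those of $C$, and
$(C,G)$ presents the desired family. For $[G]$, use an enumeration with no new
coordinates.

Substitution is by induction on the type. Finite sets, products and sums are
immediate. For function types, compose the definable maps. If a list family $F$
is presented by $(B,G)$, then $F\circ g$ is presented by
\[
B'=\set{(a',\bar y):(g(a'),\bar y)\in B}
\qquad\qquad
G'(a',\bar y)=G(g(a'),\bar y),
\]
with the same directions, and $G'$ is definable by the induction assumption.

Gluing is also by induction on the type, with concatenation proved along the way.
Finite sets, products and sums are again immediate. For a type $\sigma\to\rho$,
consider $g:B\to A$ and $H$ as in Definition~\ref{def:family}. Partition $B$ into
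the inverse images of the parts of $A$. The family $b\mapsto F(g(b))(H(b))$ is
definable on each of these, and we glue at type $\rho$.

For a type $\sigma^*$, we first prove concatenation. The empty list is presented
by the empty enumeration and the empty family, which is definable by gluing at
type $\sigma$ with $n=0$. It remains to concatenate two families, presented by
$(B^1,G_1)$ and $(B^2,G_2)$. Let $B$ consist of the points
\[
(a,\ \lend,\ \bar y,\ \lend\cdots\lend)\ \text{ for }(a,\bar y)\in B^1
\quad\text{and}\quad
(a,\ \rend,\ \lend\cdots\lend,\ \bar z)\ \text{ for }(a,\bar z)\in B^2,
\]
where the paddings have the lengths of $\bar z$ and $\bar y$, respectively. The
first new coordinate is increasing, and the others keep their directions. Send
points of the first kind to $G_1(a,\bar y)$, and points of the second kind to
$G_2(a,\bar z)$. This family is definable by substitution and gluing at type
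$\sigma$, and together with $B$ it presents the concatenation. Finally, to glue at
type $\sigma^*$, extend each restriction of $F$ to all of $A$ by the empty list,
which does not change its presentation, and concatenate the results.
\end{proof}

\part{Equivalence of the models}

\begin{maintheorem}[{\cite[Part II]{Boj18}}]
Pebble transducers, polyregular functions, polynomial list functions and
for-transducers define the same class of string-to-string functions. The same is
true for their first-order fragments.
\end{maintheorem}

The plan is to prove the following cycle of inclusions, each one labelled by its
section:
\begin{align*}
\text{for-transducers}
&\ \overset{\ref{sec:for-pebble}}{\subseteq}\ \text{pebble transducers}
\ \overset{\ref{sec:pebble-lex}}{\subseteq}\ \text{lexicographic}
\ \overset{\ref{sec:lex-poly}}{\subseteq}\ \text{polyregular}\\
&\ \overset{\ref{sec:poly-list}}{\subseteq}\ \text{list functions}
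\ \overset{\ref{sec:list-lex}}{\subseteq}\ \text{lexicographic}
\ \overset{\ref{sec:lex-for}}{\subseteq}\ \text{for-transducers}.
\end{align*}
The six lemmas that state these inclusions each have two readings: one where both
classes are general, and one where both are first-order. The three obstacles from
the introduction are dealt with in Sections~\ref{sec:pebble-lex},
\ref{sec:list-lex} and~\ref{sec:poly-list}, respectively.

\section{For-transducers to pebble transducers}\label{sec:for-pebble}

\begin{lemma}\label{lem:for-pebble}
Every function computed by a for-transducer is computed by a pebble transducer.
\end{lemma}

The simulation is direct, but in the first-order case we must also define its
reachability relation. We begin with a criterion for this. Take any pebble
transducer, and order its modes linearly so that higher stacks come earlier. A
\emph{return} to a mode $m$ is a run of at least one step, which begins and ends
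in mode $m$, and whose intermediate modes are strictly earlier than $m$.

\begin{sublemma}\label{sub:reach}
Reachability is always definable in \mso.\footnote{This part goes back
to~\cite{GH96}, see~\cite[Section 2.1]{Boj18}.} If every return ends with the head
at distance at most one from where it began, then reachability is definable in
first-order logic.
\end{sublemma}

\begin{proof}
We eliminate the modes one by one, as in the usual translation of automata into
regular expressions. Let $m_1,\ldots,m_N$ be the modes, in order. Let $R_i$ relate
two configurations if there is a run of at least one step from the first to the
second, whose intermediate modes are among $m_1,\ldots,m_i$. It is enough to
define $R_N$. The relation $R_0$ describes single steps, and is first-order
definable. By cutting a run at the intermediate occurrences of $m_i$, we get
\[
R_i\ =\ R_{i-1}\ \cup\ R_{i-1}\cdot E^*\cdot R_{i-1},
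\]
where $E$ is the restriction of $R_{i-1}$ to configurations of mode $m_i$, and
$E^*$ is its reflexive transitive closure on these configurations. It remains to
define $E^*$ in terms of $E$.

The relation $E$ describes the returns to $m_i$, and by $(*)$ these change only
the head. Thus, once the lower pebbles are fixed, $E$ is a binary relation on
positions, and \mso\ can define its closure. If $E$ only relates positions at
distance at most one, then $(x,y)\in E^*$ holds if and only if every position from
$x$ to $y$, other than $y$, is related by $E$ to its neighbour in the direction of
$y$. This is a first-order condition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:for-pebble}]
The bottom pebble is idle, and there is one more pebble for each enclosing loop.
The state stores a location in the program, the values of the Boolean variables
in scope, and the labels of the position variables in scope. Instructions other
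than loops are thus executed without moving. To execute {\tt for x in y..z}, push
a pebble and go to the first of three special locations that belong to this loop.
\begin{itemize}
\item \emph{Seek.} If the head is on {\tt y}, go to \emph{start}. Otherwise, move
one step towards {\tt y} and remain in \emph{seek}.
\item \emph{Start.} Store the label under the head as the label of {\tt x}. Execute
the body, and then go to \emph{next}.
\item \emph{Next.} Forget the label of {\tt x}. If the head is on {\tt z}, pop and
leave the loop. Otherwise, move one step towards {\tt z} and go to \emph{start}.
\end{itemize}
The output for the empty input is that of the program. This proves the general
case.

In the first-order case we apply Sublemma~\ref{sub:reach}, putting the
\emph{start} modes last among the modes of each height. The argument looks only
at states and actions, so it also covers configurations that are not reachable
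from the initial one. (Tests on missing pebbles can be answered arbitrarily.)
Consider a return that begins in state $q$. Pushing and popping happen exactly
when a loop is entered and left. Hence the return stays inside the innermost loop
$L$ that contains the location of $q$. There must be such a loop, since outside of
loops control only moves forward. Apart from inner loops, the only steps in $L$
that do not move control forward are from \emph{seek} to \emph{seek}, and from
\emph{next} to \emph{start}. There are three cases.
\begin{itemize}
\item If $q$ is at \emph{seek}, then the return is a single step.
\item If $q$ is at \emph{start}, then the labels stored in $q$ do not change inside
$L$. Neither do the Boolean variables stored in $q$, because they can only become
{\tt true}, and they end as they began. So the next time that \emph{start} of $L$
is reached, the state is $q$, and the return ends. It is a single iteration, which
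moves the head by one position.
\item Otherwise, the return would pass through \emph{start} of $L$ with the same
stack height, which the order on modes forbids.\qedhere
\end{itemize}
\end{proof}

\section{Pebble transducers to polyregular functions}

\subsection{Cutting at records}\label{sec:pebble-lex}

\begin{lemma}\label{lem:pebble-lex}
Every function computed by a pebble transducer is lexicographic.
\end{lemma}

Fix a $k$-pebble transducer with states $Q$ and output alphabet $\Gamma$. By
\emph{the run} on an input we mean the one from the initial configuration to the
final state. For the empty input, the run is empty. By determinism, no
configuration is repeated in the run. Hence the run consists of the configurations
that are reachable from the initial one, and it is linearly ordered by
reachability. This relation is definable, by assumption in the first-order case,
and by Sublemma~\ref{sub:reach} in the general case. Therefore formulas can
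quantify over the configurations in the run, and compare them in time.

A \emph{segment} is a possibly empty interval $I$ of the run. We write $\out(I)$
for the word that it prints. A \emph{definable family of segments} over a domain
$A$ assigns to each $a\in A$ a segment $I_a$ of the run on the word underlying $a$,
so that the relation $c\in I_a$ is defined by formulas, one for each mode of $c$.
Such a family is \emph{good} if $a\mapsto\out(I_a)$ is a definable family of type
$\Gamma^*$. Our goal is to show that the family of entire runs is good.

\paragraph*{Width and records.}
An \emph{$h$-segment} is a segment where all configurations have at least $h$
pebbles. In an $h$-segment, a \emph{visit} to a position is a configuration with
exactly $h$ pebbles and the head on that position. The \emph{width} is the maximal
number of visits to one position. By $(*)$:
\begin{itemize}
\item[(a)] the width is at most $|Q|$, since visits to the same position have the
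same stack, and hence different states;
\item[(b)] consecutive visits are to equal or neighbouring positions.
\end{itemize}
A visit is a \emph{right record} of an $h$-segment $I$ if its position is strictly
to the right of all earlier visits in $I$. Removing the $n\ge0$ right records
leaves $n+1$ possibly empty $h$-segments, called the \emph{right gaps} of $I$.
Left records and left gaps are defined symmetrically.

\begin{sublemma}\label{sub:width}
Let $I$ be an $h$-segment of width at most $r\ge1$. If $J$ is a right gap of $I$,
and $K$ is a left gap of $J$, then $K$ has width at most $r-1$.
\end{sublemma}

\begin{proof}
Let $c$ be the first visit in $I$ to some position. It is enough to show that
$c\notin K$. By (b), the positions visited in $I$ before $c$ form an interval, so
$c$ is a right record or a left record of $I$. In the first case, $c\notin J$. In
the second case, if $c\in J$ then $c$ is also a left record of $J$, and so
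$c\notin K$.
\end{proof}

\begin{sublemma}\label{sub:gaps}
For every definable family $I$ of $h$-segments there is a definable family $J$,
which consists of right gaps of members of $I$, such that if $J$ is good then $I$
is good. Likewise for left gaps.
\end{sublemma}

\begin{proof}
Let $A$ be the domain of $I$. For $a\in A$, write
\[
I_a=J_0\,c_1\,J_1\cdots c_n\,J_n,
\]
where $c_1,\ldots,c_n$ are the right records. Let $x_i$ be the position of $c_i$,
and let $x_0=\lend$. Then $x_0<x_1<\cdots<x_n$. Being a right record of $I_a$ is
expressible by a formula. Therefore the points $(a,x_i)$ form an enumeration $B$
over $A$, with one increasing coordinate, and $(a,x_i)\mapsto J_i$ is a definable
family of segments over $B$. This is the family $J$.

Suppose that $J$ is good. The family $(a,x_i)\mapsto\out(c_i)$, where $\out(c_0)$
stands for the empty word, is definable by gluing constant lists according to the
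state of $c_i$. By concatenation, $(a,x_i)\mapsto\out(c_i)\,\out(J_i)$ is definable.
Flattening this family gives $a\mapsto\out(I_a)$.

For left gaps, use $x_0=\rend$ and a decreasing coordinate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pebble-lex}]
We show that every definable family of $h$-segments of width at most $r$ is good.
The proof is by downward induction on $h\in\set{1,\ldots,k+1}$, and for fixed $h$
by induction on $r$. If $h=k+1$, then all segments are empty. Let $h\le k$. If
$r=0$, then we have a family of $(h+1)$-segments, whose width as such is at most
$|Q|$ by (a), and the induction assumption applies. If $r\ge1$, apply
Sublemma~\ref{sub:gaps} twice, first for right gaps and then for left gaps. By
Sublemma~\ref{sub:width}, the resulting family has width at most $r-1$. Hence it is
good, and so is the original family.

Taking $h=1$ and $r=|Q|$, we see that the family of entire runs is good. It remains
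to glue in the output for the empty input.
\end{proof}

\subsection{Loops by squaring}\label{sec:lex-poly}

\begin{lemma}\label{lem:lex-poly}
Every lexicographic function is polyregular.
\end{lemma}

\begin{proof}
Let the function be presented by $(B,G)$, where $B$ has $m$ coordinates. A
\emph{block} is a copy of $\lend w\rend$ whose positions carry sets of marks from
$\set{1,\ldots,m}$. For $i=0,\ldots,m$, we produce from the input $w$ a sequence of
blocks, each one followed by a separator $|$, with this invariant:
\begin{quote}
Only the marks $1,\ldots,i$ are used, each at most once per block. The blocks that
use all of them represent all $i$-tuples of positions, each one once, in the
lexicographic order given by the first $i$ directions of $B$.
\end{quote}
The other blocks are junk, and we do not bother to remove them.

For $i=0$ we use $w\mapsto\lend w\rend\,|$, which is a counter-free sequential
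function. Consider the step from $i-1$ to $i$. If coordinate $i$ is increasing,
apply squaring, and then the homomorphism (a sequential function with one state)
which turns the underline into mark $i$, or drops it if it is on a separator. The
blocks with mark $i$ in the result are as follows: for each old block in turn, and
each of its positions from left to right, there is a copy of that block with that
position marked. This is the invariant for $i$. If coordinate $i$ is decreasing,
do the same, but apply iterated reverse before and after.

For each output letter $\gamma$, apply Fact~\ref{fact:automata} to the formula that
defines $G^{-1}(\gamma)$. The last function in the composition runs the product of
these automata on each block. At a separator, it prints $\gamma$ if the automaton
for $\gamma$ accepts, prints nothing if none accepts, and resets to the initial
state. This is a sequential function, and it is counter-free in the first-order
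case: a word with a separator induces a constant map on states, and any other word
acts as in the product automaton.
\end{proof}

\section{Polyregular functions to list functions}\label{sec:poly-list}

\begin{lemma}\label{lem:poly-list}
Every polyregular function is a polynomial list function.
\end{lemma}

Terms can be composed, so we only need to program the three kinds of atomic
functions. Using $\code{is}$, $\code{case}$ and projections, we can write
conditionals, and case distinctions over finitely many arguments from finite sets.
Using $\code{head}$, we can test a list for emptiness. We write $uv$ for
$\code{concat}\,[u,v]$, and use the comprehension notation
\[
[\,N\mid y\leftarrow L,\ C\,]\quad\text{for}\quad
\code{concat}\,(\code{map}\ (\lambda y.\ \code{if}\ C\ \code{then}\ [N]\
\code{else}\ [\,])\ L).
\]
In particular, we can test if a letter $t$ occurs in a list, by filtering and
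testing for emptiness.

Take $\code{split}\ l$, drop the pair with an empty suffix, and break the other
suffixes into head and tail. This gives a list $\code{triples}\ l$ of all $(u,a,v)$
such that $l=u[a]v$, with $a$ running from right to left. Define
\begin{align*}
\code{reverse}\ l&=[\,a\mid(u,a,v)\leftarrow\code{triples}\ l\,]\\
\code{cuts}\ l&=\code{reverse}\,(\code{triples}\ l)\\
\code{before}_t\ l&=[\,a\mid(u,a,v)\leftarrow\code{cuts}\ l,\
   \text{$t$ does not occur in $u[a]$}\,]\\
\code{blocks}_t\ l&=[\,\code{before}_t\ l\,]\
   [\,\code{before}_t\ v\mid(u,a,v)\leftarrow\code{cuts}\ l,\ a=t\,].
\end{align*}
If $l=u_0\,t\,u_1\cdots t\,u_n$, and $t$ does not occur in any $u_i$, then
$\code{blocks}_t\ l=[u_0,\ldots,u_n]$. This is enough to run an automaton.

\begin{sublemma}\label{sub:product}
Let $Q$ be a nonempty finite set, and let $T\subseteq Q^Q$. There is a term of type
$(Q^Q)^*\to Q^Q$ which maps every list of elements of $T$ to its product. If $T$ is
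counter-free, then the term does not use group products.
\end{sublemma}

\begin{proof}
Induction on $|Q|$, and for fixed $Q$ on $|T|$. If $T$ contains only permutations,
use the product in the group of permutations of $Q$. If $T$ is also counter-free,
then it contains at most the identity, and a constant function will do.

Otherwise, some $t\in T$ has image $P\subsetneq Q$. Use $\code{blocks}_t$ to write
the input as $u_0\,t\,u_1\cdots t\,u_n$. Use $\code{map}$, and the induction
assumption for $T\setminus\set t$, to compute the list of products $s_0,\ldots,s_n$
of the blocks. If $n=0$, return $s_0$. If not, the product that we want is
\[
s_0\,t\cdot(s_1t)\cdots(s_{n-1}t)\cdot s_n .
\]
The map $s_0t$ takes values in $P$, and each $s_it$ maps $P$ into $P$. Let
$T'\subseteq P^P$ consist of the restrictions to $P$ of those products of elements
of $T$ that map $P$ into $P$. It is counter-free if $T$ is. Using $\code{head}$,
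$\code{tail}$ and $\code{reverse}$, separate $s_0$ and $s_n$ from the rest of the
list. Map each remaining $s_i$ to the restriction of $s_it$ to $P$, and compute the
product $s$ of these restrictions, by the induction assumption for $P$ and $T'$.
The result $s_0\,t\,s\,s_n$ is now found by a finite case distinction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly-list}]
Squaring is
\[
\code{concat}\,[\,u[\underline a]v\mid(u,a,v)\leftarrow\code{cuts}\ l\,],
\]
with $u$ and $v$ mapped into the larger alphabet. Iterated reverse, with separator
$t$, is the tail of the nonempty list
\[
\code{concat}\,[\,[t]\,(\code{reverse}\ u)\mid u\leftarrow\code{blocks}_t\ l\,].
\]
Finally, consider a sequential function. By Sublemma~\ref{sub:product}, applied to
the maps induced by the letters, a term can compute the state $q_u$ that is reached
after reading $u$. If $o(q,a)$ is the word printed by a transition, then the output
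is
\[
\code{concat}\,[\,o(q_u,a)\mid(u,a,v)\leftarrow\code{cuts}\ l\,],
\]
followed by the end-of-input word of $q_l$. Group products appear only through
Sublemma~\ref{sub:product}, and hence not at all in the first-order case.
\end{proof}

\section{List functions to for-transducers}

\subsection{Terms preserve definability}\label{sec:list-lex}

\begin{lemma}\label{lem:list-lex}
Every polynomial list function of type $\Sigma^*\to\Gamma^*$ is lexicographic.
\end{lemma}

The identity on $\Sigma^*$ is lexicographic: enumerate the positions other than the
endmarkers in increasing order, and take their labels. Therefore the lemma follows
from the next result, applied to the term $Mx$, where $M$ is the given closed term
and $x$ is interpreted as the identity. In the first-order case, terms are
understood not to use group products.

\begin{sublemma}\label{sub:fundamental}
Let $M$ be a term with free variables among $x_1,\ldots,x_n$. If $F_1,\ldots,F_n$
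are definable families of the corresponding types over a domain $A$, then the
family $a\mapsto\sem M(F_1(a),\ldots,F_n(a))$ is definable.
\end{sublemma}

\begin{proof}
Induction on $M$, for all domains at once. Variables, elements of finite sets and
pairs are immediate. So are coprojections, since a family over the empty domain is
definable. For a list $[M_1,\ldots,M_k]$, use concatenation. For an application, use
the definition at function types, with $g$ being the identity. For $\lambda x.N$, we
are given a definable map $g:B\to A$ and a definable family $H$ over $B$, and we
apply the induction assumption for $N$ to $F_1\circ g,\ldots,F_n\circ g,H$.

We are left with the atomic programs. By unfolding the definition at function
types, and using substitution, it is enough to show that each of them gives a
definable result when all of its arguments are definable families over a common
domain $A$. This is clear for $\code{is}$ and the projections. For
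$\code{case}\ \Phi_0\ \Phi_1\ F$, let $A_0,A_1$ be the domains on which $F$ takes
values in the two summands. Apply $\Phi_i$ to the restriction of $F$ to $A_i$, and
glue.

The remaining programs have a list argument $F$. Let it be presented by $(B,G)$.
\begin{itemize}
\item $\code{map}\ \Phi\ F$ is presented by $B$ and $b\mapsto\Phi(g(b))(G(b))$,
where $g:B\to A$ drops the new coordinates. This family is definable because
$\Phi$ is.

\item $\code{concat}\ F$ is definable by flattening.

\item $\code{head}\ F$ and $\code{tail}\ F$. The points $a$ with nonempty $B_a$ form
a domain, on which $a\mapsto\min B_a$ is a definable map. On this domain, the head
is $G(\min B_a)$, and the tail is presented by removing the points $\min B_a$ from
$B$. Glue with the constant $\bot$ on the rest of $A$.

\item $\code{split}\ F$. For $b\in B_a$, let
\[
U(b)=[\,G(c):c\in B_a,\ c<b\,]\qquad V(b)=[\,G(c):c\in B_a,\ c\ge b\,].
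\]
These are definable families over $B$. Indeed, $U$ is presented by the enumeration
of those points $(b,\bar y)$ for which $(a,\bar y)$ precedes $b$ in $B_a$, with the
directions of $B$, and by the family $(b,\bar y)\mapsto G(a,\bar y)$. Likewise for
$V$. Now $\code{split}\ F$ is the concatenation of $[(F,[\,])]$ with the list
presented by $(U,V)$ and the enumeration $B$ with all directions reversed.

\item \emph{Group product}, in the general case only. Extend $G$ by the group
identity to the tuples outside $B$. Multiply out the new coordinates one at a time,
beginning with the last, each in its own direction. Every step preserves
definability, since an \mso\ formula can guess the partial product at each position,
and check the guesses locally.\qedhere
\end{itemize}
\end{proof}

\subsection{Evaluating formulas}\label{sec:lex-for}

\begin{lemma}\label{lem:lex-for}
Every lexicographic function is computed by a for-transducer.
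\end{lemma}

\begin{proof}
We may let loops range over all positions of $\lend w\rend$. Indeed, such a loop can
be replaced by an ordinary loop, with one copy of its body before it and one after
it. In these two copies the loop variable is an endmarker, and so the atomic tests
that involve it can be replaced by their truth values.

Let the function be presented by $(B,G)$. Use one loop for each coordinate of $B$,
in the given direction. In the innermost body, for each output letter $\gamma$,
evaluate the formula that defines $G^{-1}(\gamma)$, and print $\gamma$ if it is
true.

An \mso\ formula is evaluated by one more loop, which runs the automaton from
Fact~\ref{fact:automata} and keeps its state in Boolean variables. For a first-order
formula $\varphi$, we construct by induction a piece of code which declares a fresh
variable $\code b_\varphi$, and sets it to {\tt true} exactly when $\varphi$ holds.
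For an atomic formula, a negation or a disjunction, run the code for the
subformulas, if any, and then do a conditional assignment. For
$\varphi=\exists y\,\psi$, declare $\code b_\varphi$ and loop over $y$. The body runs
the code for $\psi$, including its declarations, and sets $\code b_\varphi$ to
{\tt true} if $\code b_\psi$ is {\tt true}. Only the value {\tt true} is ever
assigned, as required in the first-order fragment.
\end{proof}

Lemmas~\ref{lem:for-pebble}, \ref{lem:pebble-lex}, \ref{lem:lex-poly},
\ref{lem:poly-list}, \ref{lem:list-lex} and~\ref{lem:lex-for} close the cycle of
inclusions. This proves the Main Theorem, in both of its variants.

\end{document}
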